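\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\betas}{\bbeta^{\ast}}
\newcommand{\betaa}{\bbeta^{\ast}_{\alpha}}
\newcommand{\hbeta}{\widehat{\bbeta}}
\newcommand{\cL}{\mathcal{L}}

\title{An Elementary Proof of the Error Bound\\
for Robust High-Dimensional Mean Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heavy-tailed errors need not slow down the estimation of a sparse mean
regression. Fan, Li and Wang showed that the RA-Lasso, an $L_1$-penalized Huber
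estimator, attains the light-tail minimax rate over $L_q$-balls when the errors
have only two moments. Their proof and its later refinements use empirical
process theory to show that the loss is curved, and must confine the estimator to
a region where the curvature holds. We give a short proof that takes neither
step. The Huber loss exceeds its tangent line by a multiple of an absolute value,
up to a constant, and this bound is global. The resulting average of absolute
values is controlled by Maurey's sampling argument and a union bound over a
finite set. The proof uses only the inequalities of Markov, Jensen and H\"older,
gives explicit constants, and allows heteroscedastic errors.
\end{abstract}

\section{Introduction}

Regression data with many covariates often have skewed and heavy-tailed errors.
The Lasso \citep{TIB96} then loses its exponential deviation bounds. Penalized
quantile and least absolute deviation regression \citep{BC11,WAN13} tolerate such
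errors, but their target is a conditional quantile, which can be far from the
conditional mean.

\citet{FLW14,FLW17} recovered the mean by penalizing the loss of \citet{HUB64}
and letting its threshold $1/\alpha$ grow. They called the estimator the
RA-Lasso. Their main result \citep[Theorem~3]{FLW14} bounds its $L_2$ error by
\[
 O(\alpha^{k-1})+O\big(\sqrt{R_q}\,[(\log p)/n]^{1/2-q/4}\big)
\]
when the errors have $k\ge2$ moments and the target lies in an $L_q$-ball of
radius $R_q$. The second term is the minimax rate under Gaussian errors
\citep{RWY11}. The proof places the error in a star-shaped set, verifies
restricted strong convexity (RSC) there, and invokes the general theorem of
\citet{NRWY12}. The verification of RSC is the long part. It combines a smooth
truncation, Massart's concentration inequality, symmetrization, the
Ledoux--Talagrand contraction theorem and peeling.

Later work has streamlined this route and extended its scope. The closest results
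are those of \citet{SZF20} and \citet[Theorem~2.1]{PSZ21} for exactly sparse
targets. They prove RSC on a local cone by empirical process inequalities, and use
convexity to reduce the problem to that neighborhood. \citet{LOH17} treats
nonconvex losses through a local RSC condition. \citet{MEN18}, \citet{ACL19} and
\citet{CLL20} develop general theories for convex or Lipschitz losses, in which
the complexity is measured by suprema of Gaussian or Rademacher processes.

How much of this is needed for the RA-Lasso? We show that elementary inequalities
suffice. The idea is to bound the loss from below by an absolute value instead of
a square. A quadratic lower bound for the Huber loss can only be local, whereas
the bound $2t|u|-t^2$, for suitable $t$, holds for every increment $u$. Hence no
localization is needed. The average of the absolute values is homogeneous, so it
can be studied at a single scale without peeling. It is also Lipschitz, so a bound
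on a finite set extends to all vectors by Jensen's inequality. Finally, the
remaining $L_1$ terms cancel against the penalty, and no cone is needed. The same
lower bound, taken in expectation, gives the approximation error.

Several ingredients are borrowed. The sampling argument is Maurey's
\citep{PIS81}. Its use to extend a lower bound from sparse vectors to all vectors,
given only the column norms, is due to \citet{OLI13} and \citet{LM17}, who treat
quadratic forms. We apply it to absolute values, and only to the finitely many
vectors that the sampling can produce. Discarding large residuals and using a
first-moment bound on the rest is in the spirit of the small-ball method
\citep{MEN18}. Lower bounds on signed sums of absolute values are familiar from
$L_1$ regression; see \citet{KP19}. The score bound is that of \citet{FLW14}, and
the splitting of an $L_q$-ball at a threshold is standard \citep{RWY11,NRWY12}.
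Our contribution is the way of combining these through Lemma~\ref{lem:loss}.

Section~\ref{sec:main} states the results, and Section~\ref{sec:rsc} relates them
to RSC. Section~\ref{sec:proofs} contains the proofs, which rely on no result from
the papers above.

\section{RA-Lasso estimator}\label{sec:main}

Let $(\bx_i,y_i)$, $i=1,\dots,n$, be independent copies of
$(\bx,y)\in\mathbb{R}^p\times\mathbb{R}$, where
\[
 y=\bx^T\betas+\epsilon,\qquad \E(\epsilon\mid\bx)=0 .
\]
For $\alpha>0$, we write the Huber loss in its classical dual form
\begin{equation}\label{eq:huber}
 \ell_\alpha(a)=\max_{|s|\le1/\alpha}(2sa-s^2)=
 \begin{cases}
 a^2,&|a|\le\alpha^{-1},\\
 2\alpha^{-1}|a|-\alpha^{-2},&|a|>\alpha^{-1}.
 \end{cases}
\end{equation}
The maximum is attained at $\psi(a)$, the point of $[-1/\alpha,1/\alpha]$ nearest
to $a$, and $\ell_\alpha'=2\psi$. The RA-Lasso $\hbeta$ is any minimizer of
\[
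 \phi_n(\bbeta)=\cL_n(\bbeta)+\lambda_n\|\bbeta\|_1,\qquad
 \cL_n(\bbeta)=\frac1n\sum_{i=1}^n\ell_\alpha(y_i-\bx_i^T\bbeta).
\]
Let $\betaa$ be a minimizer of $\E\ell_\alpha(y-\bx^T\bbeta)$. Following
\citet{FLW14}, we bound the approximation error $\betaa-\betas$ and the estimation
error $\hbeta-\betaa$ separately. The following conditions are assumed throughout.
\begin{itemize}
\item[(C1)] $\E[\{\E(|\epsilon|^k\mid\bx)\}^2]\le M_k^2$ for some $k\ge2$ and
$0<M_k<\infty$.
\item[(C2)] $\lambda_{\min}(\E[\bx\bx^T])\ge\kappa_l>0$.
\item[(C3)] $\E\exp(t\bx^T\bnu)\le\exp(t^2\kappa_0^2\|\bnu\|_2^2/2)$ for all
$t\in\mathbb{R}$ and $\bnu\in\mathbb{R}^p$.
\end{itemize}
In \citet{FLW14}, $\epsilon$ is independent of $\bx$, and (C1) then reduces to
their condition $\E|\epsilon|^k\le M_k$. The conditional form allows
heteroscedastic errors, as in \citet{FLW17}. Define
\[
 \sigma=M_k^{1/k},\qquad \kappa_1=\frac{\kappa_l^{3/2}}{12\kappa_0^2},\qquad
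 \gamma=\frac{\kappa_1^2}{\kappa_0^2},\qquad \kappa_2=\frac{32}{\gamma},\qquad
 v_0=160\kappa_0^2\sigma^2,\qquad \delta_n=\sqrt{\frac{\log p}{n}} .
\]
Since (C3) implies $\kappa_l\le\kappa_0^2$, we have $\gamma\le1/144$. We take
$2\le p\le\exp(\gamma n/128)$. The upper bound holds for large $n$ in the setting
of \citet{FLW14}, where $\log p=o(n)$.

\begin{thm}\label{thm:approx}
If $\alpha\le\gamma/\sigma$, then $\betaa$ exists and
\[
 \|\betaa-\betas\|_2\le\frac{M_k\alpha^{k-1}}{2\gamma\kappa_0}.
\]
If, moreover, $\epsilon$ is independent of $\bx$, then $\betaa=\betas$.
\end{thm}

The vanishing of the bias under independence was noted by \citet{PSZ21}. We turn
to the estimation error. For constants $\kappa_\lambda>0$ and $v\ge v_0$, the
tuning parameters are chosen so that
\begin{equation}\label{eq:tuning}
 \lambda_n=\kappa_\lambda\delta_n,\qquad \alpha\ge\frac{\kappa_0\lambda_n}{4v}.
\end{equation}
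Put $c_0=\kappa_\lambda^2/(32v)-1$ and
$r=\min\{\gamma/\sigma,\,2\kappa_1\kappa_2/\kappa_\lambda\}$. Weak sparsity means
that, for some $q\in[0,1]$ and $R_q>0$,
\begin{equation}\label{eq:sparse}
 \sum_{j=1}^p|\beta^{\ast}_{\alpha,j}|^q\le R_q\quad\text{if }\alpha\le r,
\end{equation}
with the convention $0^0=0$. The sample size is required to satisfy
\begin{equation}\label{eq:size}
 8\kappa_2\kappa_\lambda^{-q/2}\sqrt{R_q}\,
 \Big(\frac{\log p}{n}\Big)^{1/2-q/4}\le1 .
\end{equation}

Three lemmas are needed. The first is deterministic and takes the place of a
second-order expansion.

\begin{lem}\label{lem:loss}
For all $a,u\in\mathbb{R}$ and $0\le t\le1/(2\alpha)$,
\[
 \ell_\alpha(a-u)-\ell_\alpha(a)\ \ge\ -2\psi(a)u
 +2t|u|\,I\{|a|\le1/(2\alpha)\}-t^2 .
\]
\end{lem}

The second lemma controls the absolute value term. Its weights may depend on the
covariates in any way.

\begin{lem}\label{lem:design}
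Let $(\bx_i,w_i)$ be independent copies of $(\bx,w)$, where $|w|\le1$ and
$\E(1-w)^2\le\gamma$.
\begin{itemize}
\item[(a)] $\E(w|\bx^T\bDelta|)\ge2\kappa_1\|\bDelta\|_2$ for every
$\bDelta\in\mathbb{R}^p$.
\item[(b)] With probability at least $1-2\exp(-\gamma n/64)$,
\[
 N(\bDelta):=\frac1n\sum_{i=1}^nw_i|\bx_i^T\bDelta|\ \ge\
 \kappa_1\big(\|\bDelta\|_2-\kappa_2\delta_n\|\bDelta\|_1\big)
 \quad\text{for all }\bDelta\in\mathbb{R}^p .
\]
\end{itemize}
\end{lem}

The third lemma is the usual bound on the score.

\begin{lem}\label{lem:score}
If \eqref{eq:tuning} holds and $\alpha\le\gamma/\sigma$, then
$\|\nabla\cL_n(\betaa)\|_\infty\le\lambda_n/2$ with probability at least
$1-2p^{-c_0}$.
\end{lem}

\begin{thm}\label{thm:est}
Suppose that \eqref{eq:tuning}--\eqref{eq:size} hold and $\alpha\le r$. With
probability at least $1-2p^{-c_0}-2\exp(-\gamma n/64)$,
\[
 \|\hbeta-\betaa\|_2\le(1+2\kappa_1^{-2})\sqrt{R_q}\,\lambda_n^{1-q/2}.
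\]
\end{thm}

The two error bounds add up to the main theorem of \citet{FLW14}.

\begin{thm}\label{thm:main}
Suppose that \eqref{eq:tuning}--\eqref{eq:size} hold with $v=v_0/\gamma^3$, and
that $\|\betas\|_2\le B$. With probability at least
$1-2p^{-c_0}-2\exp(-\gamma n/64)$,
\[
 \|\hbeta-\betas\|_2\le C_1\alpha^{k-1}
 +C_2\sqrt{R_q}\,[(\log p)/n]^{1/2-q/4},
\]
where $C_1$ and $C_2$ depend only on $k,M_k,\kappa_l,\kappa_0,\kappa_\lambda$ and
$B$. When $\alpha\le r$, any $v\ge v_0$ may be used and the bound on
$\|\betas\|_2$ is not needed.
\end{thm}

Two comments compare this statement with Theorem~3 of \citet{FLW14}.
\begin{enumerate}
\item Their hypotheses imply ours. In their model $\betaa=\betas$ for
$\alpha\le r$, so their sparsity condition gives \eqref{eq:sparse}, whatever small
range of $\alpha$ it is imposed on. Their condition (2.7) is \eqref{eq:size} with
the exponent $(1-q)/2$, which is at least as restrictive because $\log p\le n$.
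They also assume that $\betas$ lies in a fixed $L_2$-ball. Their statements leave
the constants $v,L,\kappa_2,c_1,c_2$ unspecified. Here $L=\kappa_0$, $c_1=2$ and
$c_2=\gamma/64$. We have not optimized the constants, and our $\kappa_2$ involves
a higher power of $\kappa_0^2/\kappa_l$ than the one in their proof.

\item Their statement has no upper bound on $\alpha$, although their proof of RSC
takes $\alpha$ below a constant. That is the range of interest, and
Theorems~\ref{thm:approx} and~\ref{thm:est} cover it. The last paragraph of
Section~\ref{sec:proofs} deals with larger $\alpha$, so that the theorem holds as
it was stated.
\end{enumerate}

\section{Connection with restricted strong convexity}\label{sec:rsc}

RSC is not used in our proof, but it follows from Lemmas~\ref{lem:loss}
and~\ref{lem:design}. Let $\alpha\le\gamma/\sigma$, and let $D_n(\bDelta)$ be the
remainder in the first-order expansion of $\cL_n(\betaa+\bDelta)$ at $\betaa$. Put
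$h=(\|\bDelta\|_2-\kappa_2\delta_n\|\bDelta\|_1)_+$. With the weights used in the
proof of Theorem~\ref{thm:est}, the two lemmas give, with high probability,
\[
 D_n(\bDelta)\ge2t\kappa_1h-t^2
 \qquad\text{for all }\bDelta\in\mathbb{R}^p\text{ and }0\le t\le1/(2\alpha).
\]
If $\kappa_1\|\bDelta\|_2\le1/(2\alpha)$, the choice $t=\kappa_1h$ is allowed and
yields
\[
 D_n(\bDelta)\ge\kappa_1^2h^2\ge\kappa_1^2\|\bDelta\|_2
 \big(\|\bDelta\|_2-2\kappa_2\delta_n\|\bDelta\|_1\big).
\]
Up to constants, this is the inequality in Lemma~2 of \citet{FLW14}, the longest
step of their argument. The restriction to a neighborhood arises only because $t$
was optimized for each $\bDelta$. We avoid it by fixing a single $t$, of the order
of the final error.

\section{Proofs}\label{sec:proofs}

We begin with two standard computations. First, let $\bnu$ be a unit vector and
$U=|\bx^T\bnu|/\kappa_0$. Then
\begin{equation}\label{eq:mom}
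 \E U^2\le1,\qquad \E e^{U^2/4}\le\sqrt2,\qquad \E U^4\le16,\qquad
 \E U^2e^{U}\le16,\qquad \E U^4e^{2U}\le80^2 .
\end{equation}
The first bound comes from expanding (C3) at $t=0$. The second comes from
averaging (C3) over $t\sim N(0,1/(2\kappa_0^2))$, and it implies the third since
$e^{U^2/4}\ge1+U^4/32$. The last two follow from $U^2\le e^U$ and
$\E e^{tU}\le2e^{t^2/2}$.

Second, let $\overline W$ be the average of $n$ independent copies of $W$, and let
$s,V>0$. For either sign,
\begin{equation}\label{eq:chernoff}
 \E\big[W^2e^{s|W|/V}\big]\le V\quad\Longrightarrow\quad
 P\{\pm(\overline W-\E W)\ge s\}\le\exp\{-ns^2/(2V)\}.
\end{equation}
Indeed, with $\theta=s/V$, the inequality $e^z\le1+z+z^2e^{|z|}/2$ gives
$\E e^{\pm\theta W}\le\exp(\pm\theta\E W+\theta^2V/2)$, and Markov's inequality
gives the claim. This is a familiar form of Chernoff's bound; see, for example,
\citet{CL11}.

Lemmas~\ref{lem:loss} and~\ref{lem:design} are proved first because
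Theorem~\ref{thm:approx} uses them.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:loss}}]
By \eqref{eq:huber}, $\ell_\alpha(a-u)\ge2s(a-u)-s^2$ whenever $|s|\le1/\alpha$.
If $|a|\le1/(2\alpha)$, take $s=a-t\sgn(u)$. The right side is then at least
$a^2-2au+2t|u|-t^2$, and $\ell_\alpha(a)=a^2$, $\psi(a)=a$. Otherwise take
$s=\psi(a)$, for which the right side equals $\ell_\alpha(a)-2\psi(a)u$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:design}}]
(a) Let $u=\bx^T\bnu$ with $\|\bnu\|_2=1$. By H\"older's inequality, (C2) and
\eqref{eq:mom},
\[
 \E|u|\ge\frac{(\E u^2)^{3/2}}{(\E u^4)^{1/2}}\ge3\kappa_1,\qquad
 \E\{(1-w)|u|\}\le\sqrt\gamma\,\kappa_0=\kappa_1 .
\]
Subtracting proves (a).

(b) Let $m=\lfloor\gamma n/(128\log p)\rfloor\ge1$, and let $\mathcal Z$ be the
set of averages of $m$ signed coordinate vectors $\pm\mathbf e_j$, with
repetitions allowed. It has at most $(2p)^m\le p^{2m}\le e^{\gamma n/64}$
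elements. For a fixed unit vector $\bnu$, apply \eqref{eq:chernoff} with
$W=w|\bx^T\bnu|$, $s=\kappa_1$ and $V=16\kappa_0^2$. Its hypothesis holds by
\eqref{eq:mom}, since $s|W|/V\le U$. In view of (a),
$P\{N(\bnu)<\kappa_1\}\le e^{-\gamma n/32}$. Also, by Markov's inequality and
\eqref{eq:mom}, $P(n^{-1}\sum_ix_{ij}^2>4\kappa_0^2)\le(\sqrt2/e)^n\le e^{-n/2}$
for each $j$. By the union bound,
\begin{equation}\label{eq:event}
 N(\mathbf z)\ge\kappa_1\|\mathbf z\|_2\ \text{ for all }\mathbf z\in\mathcal Z,
 \qquad \max_{j\le p}\frac1n\sum_{i=1}^nx_{ij}^2\le4\kappa_0^2,
\end{equation}
except with probability at most
$e^{-\gamma n/64}+pe^{-n/2}\le2e^{-\gamma n/64}$.

Fix data satisfying \eqref{eq:event}. By homogeneity we may assume
$\|\bDelta\|_1=1$. Let $\mathbf Z\in\mathcal Z$ be the average of $m$ independent
vectors, each equal to $\sgn(\Delta_j)\mathbf e_j$ with probability $|\Delta_j|$.
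Write $\E^*$ for the expectation over $\mathbf Z$ alone. Then
$\E^*\mathbf Z=\bDelta$, and the variance of $\bx_i^T\mathbf Z$ is at most
$m^{-1}\sum_j|\Delta_j|x_{ij}^2$. Since $|w_i|\le1$,
\[
 \E^*|N(\mathbf Z)-N(\bDelta)|
 \le\frac1n\sum_{i=1}^n\E^*|\bx_i^T(\mathbf Z-\bDelta)|
 \le\Big(\frac1{nm}\sum_{i,j}|\Delta_j|x_{ij}^2\Big)^{1/2}
 \le\frac{2\kappa_0}{\sqrt m}.
\]
By \eqref{eq:event} and Jensen's inequality,
$\E^*N(\mathbf Z)\ge\kappa_1\E^*\|\mathbf Z\|_2\ge\kappa_1\|\bDelta\|_2$. Hence
$N(\bDelta)\ge\kappa_1\|\bDelta\|_2-2\kappa_0/\sqrt m$. Finally,
$m\ge\gamma n/(256\log p)$ gives $2\kappa_0/\sqrt m\le\kappa_1\kappa_2\delta_n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:approx}}]
Put $b=\kappa_0M_k\alpha^{k-1}$. Since $\alpha\sigma\le\gamma$, we have
$b\le\kappa_0\sigma\gamma$. From $\E(\epsilon\mid\bx)=0$,
$|\psi(\epsilon)-\epsilon|\le\alpha^{k-1}|\epsilon|^k$, (C1) and the
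Cauchy--Schwarz inequality,
\[
 |\E\{\psi(\epsilon)\bx^T\bDelta\}|
 \le\alpha^{k-1}\E\{\E(|\epsilon|^k\mid\bx)\,|\bx^T\bDelta|\}\le b\|\bDelta\|_2 .
\]
Take $w=I\{|\epsilon|\le1/(2\alpha)\}$ and $t=b/\kappa_1$. These are admissible,
because $P(w=0)\le4\alpha^2\sigma^2\le\gamma$ and
$t\le\sigma\sqrt\gamma\le1/(2\alpha)$. Lemma~\ref{lem:loss} and
Lemma~\ref{lem:design}(a) give, for every $\bDelta$,
\[
 \E\ell_\alpha(\epsilon-\bx^T\bDelta)-\E\ell_\alpha(\epsilon)
 \ge-2b\|\bDelta\|_2+4t\kappa_1\|\bDelta\|_2-t^2
 =2b\Big(\|\bDelta\|_2-\frac{b}{2\kappa_1^2}\Big).
\]
The risk is continuous, so it attains its minimum, and every minimizer is within
$b/(2\kappa_1^2)$ of $\betas$. This is the stated bound. Under independence,
$\E\{\psi(\epsilon)\bx\}=\mathbf 0$ because (C3) forces $\E\bx=\mathbf 0$. The
argument then works for arbitrarily small $b>0$, so $\betaa=\betas$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:score}}]
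Let $\xi=y-\bx^T\betaa$, so that
$\E(\xi^2\mid\bx)=\E(\epsilon^2\mid\bx)+\{\bx^T(\betaa-\betas)\}^2$. The first
term has $L_2(P)$ norm at most $\sigma^2$, by (C1) and Jensen's inequality. So
does the second, by \eqref{eq:mom}, since Theorem~\ref{thm:approx} gives
$\|\betaa-\betas\|_2\le\sigma/(2\kappa_0)$. Therefore
\begin{equation}\label{eq:resid}
 \E\xi^2\le\big(\E[\{\E(\xi^2\mid\bx)\}^2]\big)^{1/2}\le2\sigma^2 .
\end{equation}
Fix $j$, and put $W=\psi(\xi)x_j$ and $U=|x_j|/\kappa_0$. The $j$th coordinate of
$\nabla\cL_n(\betaa)$ is $-2\overline W$, and $\E W=0$ by the first-order
condition for $\betaa$. Take $s=\lambda_n/4$ and $V=v$. As $|\psi|\le1/\alpha$,
condition \eqref{eq:tuning} gives $s|W|/V\le U$. As $|\psi(\xi)|\le|\xi|$, the
Cauchy--Schwarz inequality with \eqref{eq:mom} and \eqref{eq:resid} gives
\[
 \E[W^2e^U]\le\kappa_0^2\,\E[\E(\xi^2\mid\bx)\,U^2e^U]
 \le160\kappa_0^2\sigma^2\le v .
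\]
By \eqref{eq:chernoff} and the union bound, the conclusion fails with probability
at most $2p\exp\{-n\lambda_n^2/(32v)\}=2p^{-c_0}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:est}}]
Let $\xi_i=y_i-\bx_i^T\betaa$ and $w_i=I\{|\xi_i|\le1/(2\alpha)\}$. By
\eqref{eq:resid}, $P(w_i=0)\le8\alpha^2\sigma^2\le\gamma$. Thus
Lemma~\ref{lem:design}(b) and Lemma~\ref{lem:score} hold together with the stated
probability, and we work on that event.

Put $\rho=\sqrt{R_q}\,\lambda_n^{1-q/2}$ and $t=2\rho/\kappa_1$. Condition
\eqref{eq:size} says exactly that $t\le\kappa_\lambda/(4\kappa_1\kappa_2)$. Hence
$t\le1/(2\alpha)$ and $2t\kappa_1\kappa_2\delta_n\le\lambda_n/2$. Averaging
Lemma~\ref{lem:loss} over the sample, we obtain for every $\bDelta$
\begin{equation}\label{eq:lossbound}
\begin{split}
 \cL_n(\betaa+\bDelta)-\cL_n(\betaa)
 &\ge\nabla\cL_n(\betaa)^T\bDelta+2tN(\bDelta)-t^2\\
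 &\ge-\lambda_n\|\bDelta\|_1+4\rho\|\bDelta\|_2-4\rho^2/\kappa_1^2 .
\end{split}
\end{equation}
For the penalty, let $S=\{j:|\beta^{\ast}_{\alpha,j}|>\lambda_n\}$. By
\eqref{eq:sparse}, $|S|\le R_q\lambda_n^{-q}$ and
$\sum_{j\notin S}|\beta^{\ast}_{\alpha,j}|\le R_q\lambda_n^{1-q}$. The triangle
and Cauchy--Schwarz inequalities then give
\begin{equation}\label{eq:penbound}
\begin{split}
 \lambda_n\big(\|\betaa+\bDelta\|_1-\|\betaa\|_1\big)
 &\ge\lambda_n\Big(\|\bDelta\|_1-2\sum_{j\in S}|\Delta_j|
   -2\sum_{j\notin S}|\beta^{\ast}_{\alpha,j}|\Big)\\
 &\ge\lambda_n\|\bDelta\|_1-2\rho\|\bDelta\|_2-2\rho^2 .
\end{split}
\end{equation}
When \eqref{eq:lossbound} and \eqref{eq:penbound} are added, the $L_1$ norms
cancel:
\[
 \phi_n(\betaa+\bDelta)-\phi_n(\betaa)
 \ge2\rho\big\{\|\bDelta\|_2-(1+2\kappa_1^{-2})\rho\big\}.
\]
The left side is nonpositive at $\bDelta=\hbeta-\betaa$, which proves the theorem.
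\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
If $\alpha\le r$, add the bounds of Theorems~\ref{thm:approx} and~\ref{thm:est}.

If $\alpha>r$, then $(\alpha/r)^{k-1}\ge1$, so it suffices to bound $\|\hbeta\|_2$
by a constant. We may assume $c_0>0$, since otherwise there is nothing to prove.
Then $\kappa_\lambda^2>32v_0/\gamma^3>(2\kappa_1\kappa_2\sigma/\gamma)^2$. Hence
$r=2\kappa_1\kappa_2/\kappa_\lambda$, and so
$2\alpha^{-1}\kappa_1\kappa_2\delta_n\le\lambda_n$. Let
$T=2\{(\sigma^2+\kappa_0^2B^2)/\gamma\}^{1/2}$, and set $w_i=1$ if $|y_i|\le T$
and $w_i=-1$ otherwise. Then $\E(1-w_i)^2\le4\E y^2/T^2\le\gamma$. For every $u$,
\[
 \ell_\alpha(y_i-u)-\ell_\alpha(y_i)\ge2\alpha^{-1}(w_i|u|-2T)-\alpha^{-2}.
\]
For $w_i=1$ this follows from
$2\alpha^{-1}|a|-\alpha^{-2}\le\ell_\alpha(a)\le2\alpha^{-1}|a|$, and for $w_i=-1$
it holds because $\ell_\alpha$ is $2\alpha^{-1}$-Lipschitz. On the event of
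Lemma~\ref{lem:design}(b), therefore,
\[
 0\ge\phi_n(\hbeta)-\phi_n(\mathbf 0)
 \ge2\alpha^{-1}(\kappa_1\|\hbeta\|_2-2T)-\alpha^{-2}.
\]
Thus $\|\hbeta\|_2\le\{2T+1/(2r)\}/\kappa_1$, as required.
\end{proof}

\end{document}
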